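\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\AA{{\rm A}}
\def\DD{{\rm D}}
\def\EE{{\rm E}}
\def\RR{{\rm R}}
\def\WW{{\rm W}}
\def\H{{\rm H}}
\def\Pic{{\rm Pic}\,}
\def\Bun{{\rm Bun}}
\def\SL{{\rm SL}}
\def\ad{{\rm ad}\,}
\def\tr{{\rm tr}}
\def\O{{\cal O}}
\def\F{{\cal F}}
\def\J{{\cal J}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\R{{\cal R}}
\def\T{{\cal T}}
\def\U{{\cal U}}
\def\dd{{\mathfrak d}}

\title{$\EE_8$-bundles on del Pezzo surfaces and homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\baselineskip=15pt
\maketitle

\section*{Introduction}

Let $X$ be a complex del Pezzo surface of degree $9-r$, where $4\leq r\leq 8$.
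Let $G$ be the simply connected group with the same root system as $X$, that is,
$\AA_4$, $\DD_5$, $\EE_6$, $\EE_7$ or $\EE_8$. The lines on $X$ correspond to the
extremal weights of a fundamental representation $V$ of $G$. Let $(G/P)_a\subset V$
be the cone of highest weight vectors. In this paper we recover $(G/P)_a$ from $X$
as the spectrum of a ring of theta functions.

Let $\M$ be the main component of the stack of principal $\EE_8$-bundles on $X$ of
charge (instanton number) $r-3$. The structure group is $\EE_8$ for every $r$.
The bundles which are non-trivial on a line $\ell$ form a divisor
$\Theta_\ell\subset\M$. We show that its class depends linearly on the class of $\ell$.
Thus every $D\in\Pic X$ defines a line bundle on $\M$, and the sections of these
line bundles form a ring $\R$ graded by $\Pic X$. Our main result,
Theorem \ref{main}, is as follows.

\medskip

{\it For $r\leq 7$ the ring $\R$ is isomorphic to the coordinate ring of $(G/P)_a$,
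and the equations of the divisors $\Theta_\ell$ are the weight coordinates.
For $r=8$ the normalisation of the subring of $\R$ generated by the equations of the
$240$ divisors $\Theta_\ell$ is the coordinate ring of the minimal nilpotent orbit
of $\EE_8$.}

\medskip

So the Grassmannian ${\rm Gr}(2,5)$, the spinor tenfold, the Cayley plane, the
Freudenthal variety and the adjoint variety of $\EE_8$ all arise from a single
construction on del Pezzo surfaces. For $r\leq 7$ it follows that $G$ acts on the
space of theta functions, and that the dimensions of its graded components are weight
multiplicities. It also follows that the quotient of $G/P$ by a maximal torus is
birationally the moduli space of our bundles. For $r=8$ the dimension of $\M$ exceeds
that of this quotient by $3$, and we do not determine the whole ring $\R$.

Batyrev conjectured that a universal torsor $\T$ over $X$ embeds into $(G/P)_a$,
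see \cite{BP}. After the work of Skorobogatov, Popov and Derenthal \cite{D},
Serganova and Skorobogatov proved this for $r\leq 7$ in \cite{I} and for $r=8$ in
\cite{III}, by an induction based on blowing up. Related results are in
\cite{SV} and \cite{LZ}. The torsor has dimension $r+3$, whereas $(G/P)_a$ has
dimension $7$, $11$, $17$, $28$ or $58$. Thus for $r>4$ these theorems interpret
only a small part of $(G/P)_a$ in terms of $X$. The result closest to ours is
\cite[Prop.~3.1]{II}, which says that for $r\leq 7$ suitably normalised coordinatewise
products of $r-3$ points of $\T$ lie in $(G/P)_a$. One can think of these products
as degenerate bundles concentrated at $r-3$ points. Our argument proves this
statement directly, and also for $r=8$. Moduli of rank $2$ bundles on del Pezzo
surfaces were related to other Cox rings by Mukai \cite{Mu}, and the study of a
bundle through its jumping curves goes back to Barth \cite{Ba}.

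The number $r-3$ has a simple origin. A conic bundle on $X$ has $r-1$ singular
fibres. The fibres on which a bundle of charge $r-3$ jumps are the roots of a
polynomial of degree $r-3$, and the values of such a polynomial at $r-1$ points satisfy
exactly one linear relation. In Section \ref{one} we identify these relations with
the equations of $G/P$. Section \ref{two} uses this to construct a morphism to
$(G/P)_a$. In Section \ref{three} we prove that it is dominant by computing its
differential at variants of the bundle of Friedman and Morgan \cite{FM}.
Section \ref{four} determines the invariants of four minimal nilpotent elements of
$\EE_8$. These are used in Section \ref{five} to show that for $r\leq 7$ there are
no other theta functions.

\section{Conics and the equations of $G/P$} \label{one}

We work over $k=\mathbb C$, and write $d=9-r$ and $m=r-3$.

\medskip

Let $\Lambda$ be the set of lines (exceptional curves) on $X$, and let $X^\times$ be
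the complement to their union. The lattice $K_X^\perp\subset\Pic X$ with the form
$(a,b)=-(a.b)$ is the root lattice $Q(\RR)$ of $G$. Let $\WW$ be the Weyl group.
The orthogonal projections of the lines are the extremal weights of $V=V(\omega)$.
We denote the corresponding coordinates on $V$ by $y_\ell$.

The torus $T$ with character group $\Pic X$ acts on $V$, by the character $\ell$ on
the weight space of $\ell$, and by $-K_X$ on the zero weight space. The latter is
non-zero only for $r=8$. As $T$ is generated by a maximal torus of $G$ and the
scalars, it preserves $(G/P)_a$. Recall that the ring
$k[(G/P)_a]=\bigoplus_{n\geq0}V(n\omega)^*$ is factorial.
Let $(G/P)_a^\times$ be the open subset where all the $y_\ell$ are non-zero.

Suppose that $X$ is presented as the blowing-up of $\P^2$ at $M_1,\ldots,M_r$.
Let $E_i$ be the exceptional curves, and let $L_{ij}$ be the proper transform of the
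line $M_iM_j$. We call $\{E_1,\ldots,E_r,L_{12}\}$ a {\it standard basis} of $\Pic X$.

A conic class $c$ defines a morphism $X\to\P^1$ with $r-1$ singular fibres
$\ell_i+\ell_i'$. Their components are the lines with $(\ell.c)=0$, and all other
lines have $(\ell.c)>0$. The corresponding weight vectors span the vector
representation $V_c$ of a Levi subgroup of type $\DD_{r-1}$. Since $V_c$ is the extreme
component for the grading defined by $c$, the projection $V\to V_c$ sends $(G/P)_a$ to
the cone of highest weight vectors of $V_c$, which is a quadric. Thus $(G/P)_a$
satisfies an equation
$$p_c(y)=\sum_{i=1}^{r-1}\epsilon_{c,i}\,y_{\ell_i}y_{\ell'_i}=0,
\quad\quad \epsilon_{c,i}\in k^*.$$
Consider the tori $S=\G_m^\Lambda\supset T$ and $\Sigma=\prod_c(\G_m^{r-1}/\G_m)$,
and the homomorphism $\delta:S\to\Sigma$ given by
$\delta(y)=(y_{\ell_i}y_{\ell'_i})_{c,i}$.

\begin{lem} \label{chart}
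{\rm (i)} The kernel of $\delta$ is $T$.

{\rm (ii)} The projection $(G/P)_a^\times\to S$ is an isomorphism onto the subvariety
given by the equations $p_c=0$.
\end{lem}
{\em Proof} Fix a line $\ell_0$, and call $(\ell.\ell_0)$ the level of $\ell$.
The lines of level $0$ are the lines of the surface $X'$ obtained by contracting $\ell_0$.
Let $c$ be a conic class, and put $e=(c.\ell_0)$. Expanding $\ell_0$ in the basis
$K_X$, $c$, $\ell_i-\ell'_i$ of $\Pic X\otimes\mathbb Q$ we obtain
$$\sum_i\big((\ell_i.\ell_0)-e/2\big)^2=1+e-de^2/4.$$
This gives the following description of the lines of positive level.
\begin{itemize}
\item If $\ell$ has level $1$, then $\ell+\ell_0$ is a conic class. Its other singular
fibres have components of level $0$.
\item For $r=7$ the remaining line is $\ell=-K_X-\ell_0$. If $\mu$ has level $0$, then
$\ell+\mu$ is a conic class. Its other singular fibres have components of level $1$.
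\item For $r=8$ the lines of level $2$ are $\mu^+=\mu-K_X-\ell_0$, where $\mu$ has
level $0$. If $\mu$ and $\nu$ are disjoint lines of level $0$, then
$\mu+\nu^+=\nu+\mu^+$ is a conic class. Its other singular fibres have components of
level $1$.
\item For $r=8$ the remaining line is $\ell=-2K_X-\ell_0$. If $\mu$ has level $1$, then
$\ell+\mu$ is a conic class. Its other singular fibres have components of level $2$.
\end{itemize}

Hence an element of the kernel of $\delta$ is determined by its coordinates of levels
$-1$ and $0$. We repeat this argument until we reach the surface of degree $6$, where
$L_{12}+E_2=L_{13}+E_3$ and $L_{12}+E_1=L_{23}+E_3$. We find that an element of the
kernel is determined by its coordinates at a standard basis. Since the kernel contains
$T$, this proves (i).

Let $y\in S$ satisfy all the equations $p_c=0$. We can assume that $y_{\ell_0}=1$.
The points of $(G/P)_a$ with $y_{\ell_0}=1$ form the big cell. For $r\leq 7$ the
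coordinates of level $0$ identify this cell with an affine space. So a unique point of
$(G/P)_a$ agrees with $y$ in levels $-1$ and $0$. By the list above the equations
$p_c=0$ determine the other coordinates, so this point is $y$.

For $r=8$ the points of $(G/P)_a$ that agree with $y$ in levels $-1$ and $0$ form one
orbit of the root subgroup opposite to the weight of $\ell_0$,
cf.\ \cite[Sections 1, 3]{III}. They also agree with $y$ in level $1$. An element
$s\in k$ of this subgroup adds to $y_{\mu^+}$ a fixed non-zero multiple of $sy_\mu$.
So for a chosen $\mu$ exactly one point of the orbit has the required coordinate
$y_{\mu^+}$. Any two lines of $X'$ are joined by a chain in which consecutive lines
are disjoint. Hence the equations determine all coordinates of level $2$, and then the
last coordinate. In all cases the inverse map is given by Laurent polynomials. QED

\medskip

Fix $x_0\in X^\times$. On the base of each conic bundle choose a coordinate $t_c$ such
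that $t_c(x_0)=\infty$, and let $a_i=a_{c,i}$ be the value of $t_c$ on $\ell_i+\ell'_i$.
Normalise the equations of the lines, regarded as functions on $\T$, so that they all
equal $1$ at some point above $x_0$. They define a morphism from the preimage
$\T^\times$ of $X^\times$ to $S$. The image $z$ of a point above $x\in X^\times$
satisfies
\begin{equation}
\delta(z)=(t_c(x)-a_i)_{c,i}, \label{point}
\end{equation}
where the component of $c$ is trivial if $t_c(x)=\infty$.

\begin{lem} \label{lagr}
There exists $y^0\in S$ such that, for every $c$, the number
$$\epsilon_{c,i}\,y^0_{\ell_i}y^0_{\ell'_i}\prod_{j\neq i}(a_i-a_j)$$
does not depend on $i$.
\end{lem}
{\em Proof} We must show that a certain point of $\Sigma$ lies in $\delta(S)$.
This condition does not depend on the choice of the weight vectors. It does not depend
on $x_0$ either: replacing $t_c$ by $1/(t_c-b)$ multiplies the product by a constant
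times $(a_i-b)^{-m}$, and we can apply (\ref{point}). Finally, it is a closed
condition on $(M_1,\ldots,M_r,x_0)$. So it is enough to check it for a Zariski dense
set of configurations, with one choice of $x_0$ for each.

General $r$ points lie on the smooth locus of an irreducible nodal cubic $N$.
Identify this locus with $\G_m$, with a flex as the neutral element.
By density we can assume that $M_i=e^{u_i}$ with $u_i$ real. Define
$u:\Pic X\to\mathbb R$ by $u(E_i)=u_i$ and $u(\O_{\P^2}(1))=0$. We can also assume
that $u(\alpha)\neq0$ for every root $\alpha$. Let $x_0$ be the node of $N$. It is in
$X^\times$ because $(N.\ell)=1$ for every line $\ell$.

A line $\ell$ meets $N$ at $e^{u(\ell)}$, and a general conic of class $c$ meets $N$
in two points with product $e^{u(c)}$. Hence we can take for $t_c$ the function whose
restriction to $N$ is $ze^{-u(c)/2}+z^{-1}e^{u(c)/2}$. Put
$[\alpha]=2|\sinh(u(\alpha)/2)|$. Then
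$$a_i=2\cosh\big(u(\ell_i-\ell_i')/2\big),\quad\quad
|a_i-a_j|=[\ell_i-\ell_j]\,[\ell_i-\ell'_j].$$
For $D\in\Pic X$ let $w_D=\prod_{\alpha\in\RR}[\alpha]^{|(\alpha.D)|}$. We have
$|(\alpha.\ell_i)|+|(\alpha.\ell'_i)|=|(\alpha.c)|$ unless $(\alpha.\ell_i)$ and
$(\alpha.\ell'_i)$ have opposite signs. In that case they equal $\pm1$, by the
Cauchy--Schwarz inequality for $\alpha$ and $\ell_i-\ell'_i$. Then $\alpha$ is
orthogonal to $c$, so that $\pm\alpha$ is $\ell_i-\ell_j$ or $\ell_i-\ell'_j$ for some
$j\neq i$. Therefore
$$w_{\ell_i}w_{\ell'_i}=w_c\prod_{j\neq i}|a_i-a_j|^4.$$
Order the singular fibres so that $a_1>\ldots>a_{r-1}$. The sign of
$\prod_{j\neq i}(a_i-a_j)$ is then $(-1)^{i-1}$. Thus we can take
$y^0_\ell=w_\ell^{-1/4}$, provided that in some basis of weight vectors we have
$\epsilon_{c,i}=(-1)^i$ for all $c$.

To find such a basis call a root $\alpha$ positive if $u(\alpha)>0$. Let $v$ be a
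highest weight vector, and let $\ell_0$ be the corresponding line. Lift the simple
reflections to $\exp(f_\alpha)\exp(-e_\alpha)\exp(f_\alpha)$, where $e_\alpha$,
$f_\alpha$ are Chevalley generators. Lift each $w\in\WW$ to $\dot w\in G$ by means of
a reduced decomposition. The vectors $v_{w\ell_0}=\dot wv$ are well defined, since the
lifts of the simple reflections fixing $\ell_0$ fix $v$.

Let $c_0$ be the dominant conic class. Its stabiliser $\WW_0$ is generated by simple
reflections, and $v\in V_{c_0}$. Name the components of its singular fibres so that
$u(\ell_i)\geq u(\ell'_i)$. For the simple root $\alpha=\ell_i-\ell_{i+1}$ we have
$f_\alpha v_{\ell_i}=v_{\ell_{i+1}}$ and $f_\alpha v_{\ell'_{i+1}}=v_{\ell'_i}$.
So the invariance of $p_{c_0}$ implies that its coefficients alternate.
Any conic class is $wc_0$, where $w$ has minimal length in $w\WW_0$. Then
$\dot wv_\ell=v_{w\ell}$ for $\ell\in\WW_0\ell_0$, because the lengths add. Moreover,
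$w$ sends the positive roots of $\WW_0$ to positive roots, and so respects the ordering
of the fibres. Hence the coefficients of $p_{wc_0}$ alternate too. QED

\medskip

Let $Z_n\subset S$ be the set of points $z$ such that for every $c$ there is a
polynomial $f_c$ of degree at most $n$ with $z_{\ell_i}z_{\ell'_i}=f_c(a_i)$ for all $i$.
It is clear that $Z_nZ_{n'}\subset Z_{n+n'}$. By Lemma \ref{chart} we have $Z_0=T$,
and by (\ref{point}) the image of $\T^\times$ is contained in $Z_1$.

\begin{prop} \label{Z}
The projection to $S$ identifies $(G/P)_a^\times$ with $y^0Z_m$.
\end{prop}
{\em Proof} By the Lagrange interpolation formula, the numbers $b_1,\ldots,b_{r-1}$ are
the values at $a_1,\ldots,a_{r-1}$ of a polynomial of degree at most $r-3$ if and only if
$\sum_i b_i\prod_{j\neq i}(a_i-a_j)^{-1}=0$. Now apply Lemmas \ref{chart} and
\ref{lagr}. QED

\section{Theta divisors} \label{two}

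Let $\Gamma$ be the simple group of type $\EE_8$, and let $\N$ be the minimal non-zero
nilpotent orbit in its Lie algebra. A $\Gamma$-bundle $\F$ on a surface has
{\it charge} $n$ if $c_2(\ad\F)=60n$. We shall use three known facts.

\medskip

(a) The $\Gamma$-bundles on $\P^1$ are classified by cocharacters up to conjugacy.
Call a bundle {\it subregular} if its cocharacter is a coroot. Then $\H^1(\P^1,\ad\F)$
has dimension $1$. In the smooth irreducible stack of $\Gamma$-bundles on $\P^1$ the
non-trivial bundles form a prime divisor $\Theta$, in which the subregular bundle is
open. The determinant of ${\rm R}\Gamma(\P^1,\ad\F(-1))$ has divisor $60\,\Theta$.
See \cite{KNR} and \cite{F}.

(b) Let $\Bun^n$ be the moduli space of $\Gamma$-bundles of charge $n$ on $\P^2$
trivialised along the line at infinity. It is a smooth irreducible variety of
dimension $60n$. It is open, with complement of codimension at least $2$, in the
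Uhlenbeck space. This is an irreducible affine variety which the dilations of $\A^2$
contract to a point. In particular, invertible functions on $\Bun^n$ are constant.
See \cite{BFG} and \cite[Section 2]{BFN}.

(c) Let $t$, $s$ be linear coordinates on $\A^2$. The lines $t={\rm const}$ on which a
bundle is non-trivial form a divisor of degree $n$, and this defines a morphism
$\pi_t:\Bun^n\to S^n\A^1$. The fibre of $\pi_t$ over a reduced divisor is isomorphic to
$(\A^1\times\N)^n$. Here $\Gamma$ acts diagonally, and the direct image under
$(t,s)\mapsto(t,\varepsilon s)$ multiplies all the factors by $\varepsilon$. This is the
factorisation property together with the isomorphism $\Bun^1=\A^2\times\N$,
see \cite[Section 6]{BFG}, \cite[Section 2]{BFN} and \cite{N}.

\begin{lem} \label{dil}
Let $\F\in\Bun^n$, and let $\F_\varepsilon$ be its direct image under the dilation with
centre $x\in\A^2$ and ratio $\varepsilon$. Over $\P^2\setminus\{x\}$ this family extends
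to $\varepsilon=0$, and its limit is the trivial bundle.
\end{lem}
{\em Proof} The inverse dilations tend to the projection from $x$ onto the line at
infinity, where $\F$ is trivial. QED

\medskip

Triviality on a tree of rational curves is an open condition. So a general member of
$\Bun^n$ has trivial pull-back under any given morphism $\P^1\to\P^2$.

Fix the charge $n$. For a standard basis $I$ let $\M_I$ be the stack of bundles on $X$
which are trivial on the lines of $I$. A bundle trivial on the exceptional curves
descends to $\P^2$. Taking $L_{12}$ for the line at infinity we obtain
$$\M_I=[\Bun^n/\Gamma].$$
The bundles which are trivial on all lines of $X$ form a stack $\M^\times$. By the above
it is open and dense in each $\M_I$. If $\F\in\M_I$, then $\H^2(X,\ad\F)=0$, by Serre
duality and the triviality of $\F$ on a general line of $\P^2$.

We define $\M$ as the connected component containing $\M^\times$ of the stack of bundles
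with $\H^2(X,\ad\F)=0$. It is smooth and irreducible, of dimension $60n-248$.
For a morphism $C\to X$ with $C\simeq\P^1$ let $\Theta_C\subset\M$ be the pull-back
of $\Theta$. For a tree $C$ with two components let $\Theta_C$ be the sum of the
divisors of the components.

\begin{lem} \label{jump}
Let ${\cal C}\to W$ be a flat family of reduced conics over a smooth irreducible
variety, with smooth general member, and let ${\cal C}\to X$ be a morphism.
There is an effective divisor $\J\subset\M\times W$ whose restriction to
$\M\times\{w\}$ is $\Theta_{{\cal C}_w}$ for every $w$. If $W=\P^1$ and ${\cal C}\to X$
is a birational morphism of smooth surfaces, then $\J$ has degree $n$ along $W$.
The same holds with $(\P^2,\Bun^n)$ in place of $(X,\M)$.
\end{lem}
{\em Proof} \'Etale locally on $W$ choose a section $\sigma$ through the smooth points of
the fibres. The determinant of the derived direct image of $\ad\F(-\sigma)$ defines an
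effective divisor on $\M\times W$, compatible with base change. It contains no
$\M\times\{w\}$, so each of its components meets the locus of smooth fibres. On this locus
it is $60$ times the pull-back of $\Theta$. Hence it equals $60\J$, where $\J$ does not
depend on $\sigma$.

If ${\cal C}_w=C\cup C'$ and $\sigma$ meets $C$, then $\O_{{\cal C}_w}(-\sigma)$ is an
extension of $\O_C(-1)$ by $\O_{C'}(-1)$. This gives the restriction of $\J$ at $w$.
In the birational case take a global section $\sigma$. By the Riemann--Roch theorem the
degree of $60\J$ is $-\chi({\cal C},\ad\F(-\sigma))=c_2(\ad\F)=60n$. QED

\medskip

Apply the lemma to the conic bundle of class $c$. Then $\J$ is given by a polynomial
$f_c(t_c)$ of degree at most $n$, with coefficients in a line bundle on $\M$.
The divisor of $f_c(a_i)$ is $\Theta_{\ell_i}+\Theta_{\ell'_i}$.

Fix a standard basis $I$. Let $D\mapsto\Theta(D)$ be the homomorphism from $\Pic X$ to
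the group of divisors on $\M$ such that $\Theta(\ell)=\Theta_\ell$ for $\ell\in I$.

\begin{prop} \label{theta}
There is a unique morphism $\vartheta:\M^\times\to Z_n$ such that
$\delta(\vartheta)=(f_c(a_i))_{c,i}$, and $\vartheta_\ell=1$ for $\ell\in I$.
The divisor of $\vartheta_\ell$ on $\M$ is $\Theta_\ell-\Theta(\ell)$.
\end{prop}
{\em Proof} Let $\phi=(f_c(a_i)):\M^\times\to\Sigma$. Let $\chi$ be a character of
$\Sigma$, and write $\chi\circ\delta=\prod y_\ell^{n_\ell}$. The divisor of
$\chi(\phi)$ is $\sum n_\ell\Theta_\ell$. If $\chi\circ\delta=1$, then $\chi(\phi)$ is
an invertible function on $\Bun^n$, and so is constant.

To compute this constant apply Lemma \ref{dil} with $x=x_0$. As $\varepsilon\to0$ the
roots of $f_c$ tend to $t_c(x_0)=\infty$, so that $\phi(\F_\varepsilon)$ tends to $1$.
Thus the constant is $1$, and $\phi$ takes values in $\delta(S)$. By Lemma \ref{chart} (i)
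the homomorphism $\delta$ maps the subtorus given by $y_\ell=1$, $\ell\in I$,
isomorphically onto $\delta(S)$. This defines $\vartheta$. The last statement is a
special case of the formula for the divisor of $\chi(\phi)$. QED

\medskip

{From} now on {\it the charge is $n=m$}, unless stated otherwise.
Define the ring of theta functions
$$\R=\bigoplus_{D\in\Pic X}\H^0\big(\M,\O(\Theta(D))\big).$$
It is the ring of regular functions on a $T$-torsor $\U\to\M$. By
Proposition \ref{theta}, up to isomorphism neither $\R$ nor $\U$ depends on $I$. Let
$\theta_\ell$ be the function $y^0_\ell\vartheta_\ell$ regarded as an element of $\R$ of
degree $\ell$. It is an equation of $\Theta_\ell$.

\begin{cor} \label{map}
There is a unique $T$-equivariant morphism $\theta:\U\to(G/P)_a$ such that
$\theta^*y_\ell=\theta_\ell$ for every line $\ell$.
\end{cor}
{\em Proof} Over $\M^\times$ this follows from Propositions \ref{Z} and \ref{theta}.
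The projection $(G/P)_a\to\A^\Lambda$ is finite: for $r\leq 7$ it is an embedding, and
for $r=8$ the cone $(G/P)_a$ meets the Cartan subalgebra only at $0$. Since $\U$ is
normal, the morphism extends to $\U$. QED

\section{Bundles with reducible structure group} \label{three}

\begin{lem} \label{rank}
Let $\F$ be a bundle of charge $m$ on $X$ with $\H^2(X,\ad\F)=0$. Suppose that
$\H^2(X,\ad\F(-\ell))=0$ for all lines $\ell$ of some standard basis. Then $\F\in\M$.
Suppose also that $\F$ is trivial on the lines of a set $\Lambda_0$ and subregular on
the lines of a set $\Lambda_1$. Then the dimension of the image of $\theta$ is at least
the rank of the subgroup of $\Pic X$ generated by $\Lambda_0$, plus the rank of
\begin{equation}
\H^1(X,\ad\F)\longrightarrow\bigoplus_{\ell\in\Lambda_1}\H^1(\ell,\ad\F). \label{res}
\end{equation}
\end{lem}
{\em Proof} The restriction of bundles to each line of the basis is smooth at $\F$.
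So a general deformation of $\F$ is trivial on these lines, and $\F\in\M$.

Choose a smooth chart $W\to\M$ at $\F$ over which $\U$ is trivial, and consider the
differential of $(\theta_\ell):W\times T\to\A^\Lambda$. Along $T$, the rank of its
component in $\A^{\Lambda_0}$ is the rank of $\Lambda_0$. Its component in
$\A^{\Lambda_1}$ is zero along $T$, because these $\theta_\ell$ vanish at $\F$. Along $W$,
its component in $\A^{\Lambda_1}$ has the same rank as (\ref{res}), by fact (a). QED

\medskip

Let $Q_\Gamma$ be the character lattice of a maximal torus of $\Gamma$. A homomorphism
$\lambda:Q_\Gamma\to Q(\RR)\subset\Pic X$ defines a torsor under this torus, and hence a
$\Gamma$-bundle $\F_\lambda$. We have
$$\ad\F_\lambda=\O^8\oplus\bigoplus_\alpha\O(\lambda\alpha),$$
where $\alpha$ ranges over the roots of $\Gamma$. The identity
$\sum_\alpha(\alpha,a)^2=60(a,a)$ shows that the charge of $\F_\lambda$ is
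$\frac12\tr(\lambda^*\lambda)$. The cocharacter of its restriction to a line $\ell$ is
$a\mapsto(\ell.\lambda a)$.

We shall use the following consequence of Serre duality: $\H^2(X,\O(D))=0$ if the class
$K_X-D$ is non-zero and has non-positive anticanonical degree. In particular,
$\H^2(X,\ad\F_\lambda)=0$.

\begin{prop} \label{dom}
The morphism $\theta:\U\to(G/P)_a$ is dominant.
\end{prop}
{\em Proof} Let $r=4$. A bundle in $\Bun^1$ has one jumping line through $M_1$ and one
through $M_2$. They are determined by the $T$-orbit of its image under $\theta$, and
the translations of $\A^2$ move them independently. So the image has dimension at least
$2+\dim T=7$.

\medskip

Let $r=5$, $6$ or $7$, and let $\Delta$ be the root system $\AA_1$, $\AA_2$ or $\DD_4$,
respectively. Realise $\Delta$ by a subdiagram of the Dynkin diagram of $\Gamma$, and
also by a subdiagram of that of $G$. There is an isomorphism from the weight lattice
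$P(\Delta)$ onto the root lattice $Q(\Delta)$ which multiplies the scalar product by
$d=4$, $3$ or $2$. Let $\lambda$ be the composition
$$Q_\Gamma\longrightarrow P(\Delta)\longrightarrow Q(\Delta)\subset Q(\RR),$$
where the first map is the restriction. The charge of $\F_\lambda$ is
$d\cdot{\rm rk}\,\Delta/2=m$.

The restrictions of $V$ to $\AA_1\times\AA_1\times\AA_3$, $\AA_2^3$ and
$\DD_4\times\AA_1^3$, with $\Delta$ as the first factor, are
$$16=(2,1,4)+(1,2,\bar4),\quad\quad 27=(3,\bar3,1)+(\bar3,1,3)+(1,3,\bar3),$$
$$56=(8_v,2,1,1)+(8_s,1,2,1)+(8_c,1,1,2)+(1,2,2,2).$$
In each case $\F_\lambda$ is trivial on the lines of the last summand. They generate a
subgroup of rank $r+1-{\rm rk}\,\Delta$, that is, $5$, $5$ or $4$.

The transpose of our isomorphism sends the minuscule weights of $\Delta$ bijectively to
the coroots of $\Delta$. So for each $\alpha\in\Delta$ there are $d$ lines on which the
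cocharacter of $\F_\lambda$ is $-\alpha^\vee$. They differ by roots, and hence are
disjoint. On such a line $\H^1(\ell,\ad\F_\lambda)=\H^1(\ell,\O(\lambda\alpha))$.
Let $C_\alpha$ be the sum of $d-1$ of them. The class $K_X-\lambda\alpha+C_\alpha$ has
degree $-1$, so
$$\H^1(X,\O(\lambda\alpha))\longrightarrow\H^1(C_\alpha,\O(\lambda\alpha))$$
is surjective. Taking for $\Lambda_1$ the components of all the $C_\alpha$, we see that
(\ref{res}) has rank $(d-1)|\Delta|$, that is, $6$, $12$ or $24$. Since $d\geq2$, we have
$\H^2(X,\ad\F_\lambda(-\ell))=0$ for all lines $\ell$. Lemma \ref{rank} gives the lower
bounds $11$, $17$ and $28$, which are the dimensions of $(G/P)_a$.

\medskip

Finally, let $r=8$, and identify $Q_\Gamma$ with $Q(\RR)$. The lines are
$\ell_\beta=-K_X+\beta$, where $\beta\in\RR$. Let $\omega$ be the highest root,
choose a root $\rho$ with $(\rho,\omega)=1$, and put
$$\lambda(a)=a-(a,\omega)\rho.$$
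The charge of $\F_\lambda$ is $\frac12(8-2+4)=5$. The cocharacter of its restriction to
$\ell_\beta$ is $-\beta+(\beta,\rho)\omega$. The image of $\lambda$ is orthogonal to
$\omega$. So if $(\beta,\omega)\neq0$, then $\beta$ is not in this image, and
\begin{equation}
\H^2(X,\ad\F_\lambda(-\ell_\beta))=0. \label{van}
\end{equation}

Let $L\subset\Gamma$ be the Levi subgroup with roots $\pm\omega$. Regard $\F_\lambda$ as
an $L$-bundle, and let $\F$ be a general deformation of this $L$-bundle. The deformations
are unobstructed, and the vanishing statements for $\F_\lambda$ remain true for $\F$.
By (\ref{van}) the restriction of $L$-bundles to $\ell_\beta$ is smooth at $\F_\lambda$
when $(\beta,\omega)\neq0$. So the restriction of $\F$ to such a line is rigid as an
$L$-bundle. Its cocharacter is therefore the element $\gamma\in-\beta+\Z\omega$ with
$|(\gamma,\omega)|\leq1$, up to the reflection in $\omega$.

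Thus $\F$ is trivial on $\ell_\omega$ and $\ell_{-\omega}$, which generate a subgroup of
rank $2$. It is subregular on the $56$ lines $\ell_\beta$ with $(\beta,\omega)=1$.
These are the lines disjoint from $\ell_\omega$, so together with $\ell_\omega$ they
contain a standard basis. Take them for $\Lambda_1$.

Each component of (\ref{res}) is surjective, by (\ref{van}). The connected centre of $L$
acts on $\F$ by automorphisms, and (\ref{res}) is equivariant. This torus acts on the
$1$-dimensional space $\H^1(\ell_\beta,\ad\F)$ by the restriction of $\beta$. These $56$
characters are distinct, since the difference of two such roots is non-zero and orthogonal
to $\omega$. Hence (\ref{res}) is surjective, and the image of $\theta$ has dimension at
least $2+56=58$. QED

\section{The case of four nilpotent elements} \label{four}

It is known that two, three or four general extremal elements generate a Lie algebra of
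type $\AA_1$, $\AA_2$ or $\DD_4$, see \cite{CSUW} and \cite{R}. We need a related
statement about invariants. The cubic relation behind its proof is a homogeneous form of
Fricke's relation for the traces of three matrices in $\SL_2$.

\begin{prop} \label{inv}
For $n\leq4$ the ring $k[\N^n]^\Gamma$ is a polynomial ring with $\binom n2$ generators
of degree $2$, $\binom n3$ generators of degree $3$, and $2\binom n4$ generators of
degree $4$.
\end{prop}
{\em Proof} The closure of $\N$ is normal, so functions on $\N^n$ are restrictions of
polynomials. We shall find multihomogeneous generators of $B=k[\N^4]^\Gamma$.
This also settles the cases $n<4$.

Let $\dd=\mathfrak{so}_8$ be the subalgebra of type $\DD_4$ given by the Dynkin diagram
of $\Gamma$, and let $\N_\dd\subset\N$ be its minimal orbit. As a $\dd$-module, the Lie
algebra of $\Gamma$ is the sum of $\dd$, a trivial module, and copies of the three
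$8$-dimensional modules $U$. For general $e_1,\ldots,e_4\in\N_\dd$ the planes $e_iU$ span
$U$. Since the kernel of $e_i$ is $(e_iU)^\perp$, the map $U\to\bigoplus_ie_iU$ is
bijective. Hence the differential of $\Gamma\times\N_\dd^4\to\N^4$ is surjective at this
point, and $B$ embeds into $k[\N_\dd^4]$. Every automorphism of $\dd$ is induced by an
element of $\Gamma$. So the elements of $B$ are invariant under the orthogonal group
${\rm O}_8$ and under triality.

Write $e_i=a_i\wedge b_i$, where $a_i,b_i\in k^8$ span an isotropic subspace. An
${\rm O}_8$-invariant is a polynomial in the six $2\times2$ matrices $X_{ij}$, $i<j$, of
scalar products of $a_i,b_i$ with $a_j,b_j$. These matrices are arbitrary, because every
symmetric $8\times8$ matrix is a Gram matrix. Thus
$$B\subset\tilde B=k[X_{ij}]^{\SL_2^4}.$$
Using the symplectic form on $k^2$ we regard $X_{ij}$ as a linear map attached to an
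oriented edge of a tetrahedron. Reversing the edge replaces $X$ by its adjugate $\bar X$,
up to sign. By the first fundamental theorem for $\SL_2$, the ring $\tilde B$ is generated
by the traces of the products along closed walks. Up to sign these are the traces
$\tr(e_{i_1}\ldots e_{i_l})$ on $k^8$.

Let us show that the six determinants, the four triangles and the three quadrilaterals
generate $\tilde B$. We argue by induction on the length of the walk. Backtracking only
gives a factor $X\bar X=\det X$. A walk of length at least $5$ without backtracking
repeats a vertex, and hence repeats an edge. If an edge is passed twice in the same
direction, we use
$$\tr(XMXN)=\tr(XM)\tr(XN)-\det X\,\tr(M\bar N).$$
Otherwise the trace is $\tr(XM\bar XN)$, where each of the closed walks $M$ and $N$
contains a cycle. Any two cycles in a tetrahedron have a common edge. Replacing $M$ by
$\bar M=\tr M-M$ changes the trace only by a sign and a product of shorter traces, and
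brings us back to the previous case.

Let $x=\tr(e_1e_2e_3e_4)$, $y=\tr(e_1e_2e_4e_3)$ and $z=\tr(e_1e_3e_2e_4)$. Let $B_0$ be
generated by the determinants, the triangles, $x-y$ and $y-z$. These twelve functions
are proportional to values of the Killing form
$(e_i,e_j)$, $(e_i,[e_j,e_l])$ and $([e_i,e_j],[e_l,e_p])$. So $B_0\subset B$.

If all the $X_{ij}$ have rank at most $1$, the trace of a walk is a product of brackets
indexed by its corners. Each of the twelve corners of the tetrahedron belongs to one
triangle and one quadrilateral. So in this case $xyz$ is, up to sign, the product of the
four triangles. The ideal generated by the six determinants is prime, and taking
invariants we obtain $xyz\in B_0^+\tilde B$. Here $B_0^+$ is the ideal of elements of
positive degree. Hence $x^3\in B_0^+\tilde B$, and $\tilde B$ is spanned over $B_0$ by
$1$, $x$, $x^2$. Since $\dim\tilde B\geq24-12$, the ring $B_0$ is a polynomial ring.

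The field of fractions of $\tilde B$ has degree at most $3$ over that of $B_0$, so the field
of fractions of $B$ is one of these two fields. Consider the polarised Pfaffian
$\Pi=e_1\wedge e_2\wedge e_3\wedge e_4$. It is non-zero on $\N_\dd^4$, and its square,
a Gram determinant, lies in $\tilde B$. A triality automorphism $\tau$ of order $3$
satisfies $\Pi+\tau\Pi+\tau^2\Pi=0$. So $\tau\Pi\neq\pm\Pi$ on the irreducible variety
$\N_\dd^4$, and $\Pi^2$ is not in the field of fractions of $B$. Thus $B$ and $B_0$ have
the same field of fractions. As $B$ is integral over $B_0$, we have $B=B_0$. QED

\section{The main theorem} \label{five}

\begin{prop} \label{plane}
Let $r\leq7$. For every standard basis $I$ the ring $k[\M_I]=k[\Bun^m]^\Gamma$ is
generated by the corresponding functions $\vartheta_\ell$.
\end{prop}
{\em Proof} Apply Lemma \ref{jump} to the family of lines and to the family of reduced
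conics in $\P^2$. The double lines have codimension $3$, so the second divisor extends
uniquely to all conics. We obtain a form $J(\xi)$ of degree $m$ in a linear form $\xi$,
and a form $F(q)$ of degree $m$ in a quadratic form $q$. Their coefficients are sections
of line bundles on $\Bun^m$. By the same lemma $F(\xi\eta)$ and $J(\xi)J(\eta)$ have
the same divisor.

Let $\xi_0$ be the equation of the line at infinity. Then $J(\xi_0)$ and $F(\xi_0^2)$
vanish nowhere, and we normalise both to be $1$. Now the coefficients of $J$ and $F$ are
$\Gamma$-invariant functions, and
$$F(\xi\eta)=J(\xi)J(\eta).$$
Choose a ${\rm GL}_3$-invariant complement to the multiples of $\det q$ in the space of
forms of degree $m$, and write accordingly
$$F(q)=F_0(q)+\det q\cdot F_1(q).$$
The form $F_0$ is determined linearly by the restriction of $F$ to singular conics. So its
coefficients are polynomials in those of $J$. The form $F_1$ has degree $m-3$, and is zero
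for $m<3$.

Let $A$ be the ring generated by the coefficients of $J$ and $F_1$. Apart from
$J(\xi_0)=1$ there are $2$, $5$, $10$ or $20$ of them. In each case this number is
$\dim(G/P)_a-\dim T$.

\medskip

Let us first prove that $A=k[\vartheta_\ell]$. If $\ell$ is the proper transform of a line
$\xi=0$ or a conic $q=0$, then $\vartheta_\ell$ has the same divisor on $\Bun^m$ as
$J(\xi)$ or $F(q)$. So these functions are proportional, by fact (b). If $r=7$ and $\ell$
is the transform of a cubic, choose $E_j$ with $(\ell.E_j)=1$. The equation $p_c=0$ for
$c=\ell+E_j$ expresses $\vartheta_\ell$ as a polynomial in the functions attached to lines
and conics. Thus $k[\vartheta_\ell]\subset A$.

Conversely, $J$ is determined linearly by its values at the lines $M_iM_j$. Indeed, a form
of degree $m$ vanishing at all of them has $r-1>m$ zeros on each of $r>m$ lines of the dual
plane, and so is zero. For $r\geq6$ the six conics through five of the points
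$M_1,\ldots,M_6$ are smooth and linearly independent. Since $F_1$ has degree at most $1$,
it is determined linearly by its values at them. Hence $A=k[\vartheta_\ell]$.
By Proposition \ref{dom} our generators of $A$ are algebraically independent.

\medskip

It remains to prove that $A=k[\Bun^m]^\Gamma$. Choose coordinates $t$, $s$ on $\A^2$, and
grade the functions by the scaling of $s$. The form $J$ has $m-i+1$ coefficients of weight
$i$. Those of weight $0$ define the morphism $\pi_t$; let $A_t$ be the ring they generate.
The determinant has weight $2$. So $F_1$ has one coefficient of weight $2$ if $m=3$, and
coefficients of weights $2,2,2,3,3,4$ if $m=4$. Altogether the numbers of generators of
weights $1$, $2$, $3$, $4$ are
$$m,\quad\binom m2,\quad\binom m3,\quad2\binom m4.$$
Let $\Phi$ be a general fibre of $\pi_t$. By fact (c) and Proposition \ref{inv}, the ring
$k[\Phi]^\Gamma$ is a polynomial ring whose generators have exactly the same weights.
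The generators of $A$ of positive weight are algebraically independent on $\Phi$.
Comparing the Hilbert series we see that they generate $k[\Phi]^\Gamma$.

Let $f\in k[\Bun^m]^\Gamma$. On a general fibre of $\pi_t$ each homogeneous component of
$f$ is a linear combination of the finitely many monomials of its weight. The same is then
true on the generic fibre, so $bf\in A$ for some non-zero $b\in A_t$. Interchanging $t$ and
$s$ we get $b'f\in A$ for some non-zero $b'\in A_s$. The polynomials $b$ and $b'$ involve
disjoint sets of generators of $A$. So they are coprime, and $f\in A$. QED

\begin{theo} \label{main}
Let $X$ be a del Pezzo surface of degree $9-r$, and let $\R$ be the ring of theta
functions on the stack $\M$ of $\EE_8$-bundles of charge $r-3$ on $X$.

{\rm (i)} If $4\leq r\leq7$, then $y_\ell\mapsto\theta_\ell$ defines an isomorphism of
rings graded by $\Pic X$
$$k[(G/P)_a]=\bigoplus_{n\geq0}V(n\omega)^*\ \tilde\longrightarrow\ \R.$$

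{\rm (ii)} If $r=8$, then $y_\ell\mapsto\theta_\ell$ extends to an embedding
$k[(G/P)_a]\hookrightarrow\R$. Its image is the normalisation of the ring generated by the
$240$ functions $\theta_\ell$.
\end{theo}
{\em Proof} By Corollary \ref{map} and Proposition \ref{dom} we can regard $k[(G/P)_a]$
as a graded subring of $\R$. For $r=8$ the projection of the normal variety $(G/P)_a$ to
$\A^\Lambda$ is finite. It is birational onto its image, by Lemma \ref{chart} (ii).
This proves (ii).

Let $r\leq7$, and let $f\in\R$ have degree $D$. For a standard basis $I$ write
$D=\sum_{\ell\in I}n_\ell\ell$. Then $f\prod_{\ell\in I}\theta_\ell^{-n_\ell}$ is a regular
function on $\M_I$. For $f=\theta_\mu$ this is, up to a constant, the function
$\vartheta_\mu$ attached to $I$. So Proposition \ref{plane} implies that
$$f\in k[(G/P)_a]\,[y_\ell^{-1}\,|\,\ell\in I]$$
for every $I$. The $y_\ell$ are pairwise non-associate primes of the factorial ring
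$k[(G/P)_a]$, and no line belongs to all standard bases. Hence $f\in k[(G/P)_a]$. QED

\begin{cor}
Let $4\leq r\leq7$.

{\rm (i)} Let $D\in\Pic X$, and put $n=-(K_X.D)$. If $n\geq0$, then the dimension of
$\H^0(\M,\O(\Theta(D)))$ is the multiplicity in $V(n\omega)$ of the weight defined by $D$.
If $n<0$, this space is zero.

{\rm (ii)} The field of rational functions on $\M$ is the field of $T$-invariant rational
functions on $(G/P)_a$.
\end{cor}
{\em Proof} Part (i) is immediate from the theorem. For (ii) we use the notation of the
proof of Proposition \ref{plane}. The variety $\N^m$ is the universal torsor over a product
of adjoint varieties, so $k[\Phi]$ is factorial. As $\Gamma$ is connected and has no
characters, an invariant rational function on $\Phi$ is a ratio of elements of
$k[\Phi]^\Gamma$. Hence an invariant rational function on $\Bun^m$ is constant on the
general fibres of $\Bun^m\to{\rm Spec}\,A$, and so lies in the field of fractions of $A$.
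QED

\medskip

Finally, we return to the universal torsor. The next statement includes the case $r=8$.

\begin{cor}
Let $4\leq r\leq8$ and $1\leq j\leq r-3$. Let $\F$ be an $\EE_8$-bundle of charge $r-3-j$
which is trivial on all lines of $X$. Then the coordinatewise product
$$(z_1,\ldots,z_j)\longmapsto y^0\,\vartheta(\F)\,z_1\cdots z_j$$
defines a morphism $\T^j\to(G/P)_a$, which is $T$-equivariant in each variable.
For $j=1$ the pull-back of the hyperplane $y_\ell=0$ is the preimage of the line $\ell$.
\end{cor}
{\em Proof} By Proposition \ref{theta} we have $\vartheta(\F)\in Z_{m-j}$. So on
$(\T^\times)^j$ the product lies in $y^0Z_m=(G/P)_a^\times$. It extends to $\T^j$ as in the
proof of Corollary \ref{map}. QED

\end{document}
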